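\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\allowdisplaybreaks

\begin{document}

\title[Dynamics of the Periodic KP-II Equation]{Sharp Smoothing and Global Attractors for the KP-II Equation on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the nonlinear smoothing of the KP-II equation on the two-dimensional torus for $L^2$ data. The nonlinear part of the solution gains $a$ derivatives in $x$, uniformly on bounded sets of data, if and only if $a<\frac12$. There is no such gain in $y$. We then add weak damping and an arbitrary $L^2$ force, and prove that the equation has a compact global attractor in $L^2$. The attractor has finite fractal dimension, is as smooth as the force, and consists of analytic functions when the force is analytic. No smallness assumption is made.
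\end{abstract}

\maketitle

\section{Introduction}

We consider the Kadomtsev--Petviashvili II equation
\begin{equation}\label{KP}
\begin{cases}
u_t+u_{xxx}+\p_x^{-1}u_{yy}+(u^2)_x=0,\qquad (x,y)\in\T^2=(\R/2\pi\Z)^2,\\
u(0)=u_0\in L^2_0,
\end{cases}
\end{equation}
where $L^2_0$ is the space of real $L^2$ functions with mean zero in $x$. Kadomtsev and Petviashvili \cite{KP} proposed the equation in order to study the transverse stability of KdV solitons. It describes long shallow water waves which vary slowly in the direction transverse to their motion.

The flow conserves the mass and the Hamiltonian,
\[
\int u^2\,dx\,dy\qquad\text{and}\qquad \int u_x^2-(\p_x^{-1}u_y)^2-\tfrac23u^3\,dx\,dy .
\]
The quadratic part of the Hamiltonian is indefinite, so $L^2$ is the natural space for long-time questions. The scaling-critical space is $H^{-1/2,0}$.

Bourgain \cite{Bo} proved that \eqref{KP} is globally well-posed in $L^2$. Herr, Schippa, and Tzvetkov \cite{HST} recently obtained local well-posedness in $H^{s,0}(\T^2)$ for $s>-\frac1{90}$, and Tzvetkov \cite{Tz} proved long-time bounds for higher Sobolev norms. On the plane the theory reaches the critical space; see \cite{TT}, \cite{HHK}. For the cylinder, see \cite{MST}.

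Our first subject is nonlinear smoothing, that is, the extra regularity of the difference between a solution and the free evolution of its data. For the periodic KdV equation, Erdo\u{g}an and Tzirakis \cite{ET1} proved smoothing by combining the normal form of Babin, Ilyin, and Titi \cite{BIT} with $X^{s,b}$ estimates. To our knowledge, no corresponding theorem was known for \eqref{KP}. We show that the gain in $x$ is any number less than $\frac12$, which is the distance from $L^2$ to the critical space, and that the endpoint fails.

We follow the scheme of \cite{ET1}: a differentiation by parts leaves a quadratic boundary term and a cubic remainder. The difficulty lies in the remainder. Its resonant set is much larger than for KdV, and when four comparable frequencies interact, the bilinear estimates of the local theory give no gain. We use an exact factorization of the symmetrized cubic multiplier, in which the resonance function is one of the factors (Lemma \ref{factor}). The vanishing of interaction coefficients on resonances is a known feature of integrable equations; see Zakharov and Schulman \cite{ZS} and Dubrovin \cite{Du}. Here we need its quantitative form, which we verify directly. With it, elementary counting gives the optimal exponent.

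Our second subject is the equation with weak damping and forcing,
\begin{equation}\label{dKP}
u_t+u_{xxx}+\p_x^{-1}u_{yy}+(u^2)_x+\gamma u=f,
\end{equation}
where $\gamma>0$ and $f\in L^2_0$ does not depend on time. For KdV, the study of attractors goes back to Ghidaglia \cite{Gh}. Goubet \cite{Go} obtained a smooth attractor in $L^2$, a proof by nonlinear smoothing was given in \cite{ET2}, and the theory now extends to $H^{-1}$ \cite{Sh}. For KP-II, the closest result we know is that of Kishimoto, Shan, and Tsutsumi \cite{KST}. They work on the plane and construct an attractor in the weak topology of anisotropic spaces of negative index. On the torus we obtain an attractor in the norm topology, and we prove its regularity and finite dimensionality.

Because of the Galilean symmetry of \eqref{KP}, the nonlinear part of the flow is not compact, and so the argument of \cite{ET2} does not apply. We prove existence by Ball's energy method \cite{Ba}, \cite{MRW}. We then use a second normal form to show that the \emph{linearized} flow is a compact perturbation of the damped free flow. Both the dimension bound and the regularity follow from this fact.

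\subsection{Notation}

Let $\Gamma=\{\zeta=(k,n)\in\Z^2:k\ne0\}$. Frequencies $\zeta$ and $\zeta_j=(k_j,n_j)$ range over $\Gamma$ unless stated otherwise. We write $u_\zeta$ for the Fourier coefficients of $u$, and set
\[
\|u\|=\|u_\zeta\|_{\ell^2},\qquad \|u\|_{H^{a,0}}=\||k|^au_\zeta\|_{\ell^2},\qquad \|u\|_{H^s}=\|\lb\zeta\rb^su_\zeta\|_{\ell^2},
\]
where $\lb\cdot\rb=(1+|\cdot|^2)^{1/2}$. The projection onto $|\zeta|\le J$ is $P_J$. The operator $\cL=-\p_x^3-\p_x^{-1}\p_y^2$ has symbol $i\omega(\zeta)$, where $\omega(\zeta)=k^3-n^2/k$. We put $\cD F(t)=\int_0^te^{(t-s)\cL}F(s)\,ds$.

Let $\hat u(\zeta,\tau)$ be the space-time Fourier transform and let $\sigma=\tau-\omega(\zeta)$. Define
\begin{align*}
\|u\|_{X^{a,b}}&=\||k|^a\lb\sigma\rb^b\hat u\|_{\ell^2_\zeta L^2_\tau},\\
\|u\|_Y&=\|\lb\sigma\rb^{1/2}\lb\sigma/k^3\rb^{b_1}\hat u\|_{\ell^2_\zeta L^2_\tau}+\|\hat u\|_{\ell^2_\zeta L^1_\tau},
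\end{align*}
with $b_1$ as in Theorem \ref{Bourgain}. The space $Y_T\subset C([0,T];L^2)$ consists of the restrictions to $[0,T]$ of elements of $Y$, with the quotient norm. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for $A\lesssim B\lesssim A$. The notation $A\ll B$ means $A\le cB$ for a suitably small constant $c$.

\section{Statement of Results}

\subsection{Background}

The only nonelementary estimate that we quote is Bourgain's. The formulation below is that of \cite[Section 2]{RS}, which follows \cite{MST}.

\begin{thm}[\cite{Bo}]\label{Bourgain}
There are $b_1\in(\frac14,\frac38)$ and $c_0>0$ such that, for $0<T\le1$,
\[
\|e^{t\cL}\varphi\|_{Y_T}\lesssim\|\varphi\|,\qquad \|\cD[(uv)_x]\|_{Y_T}\lesssim T^{c_0}\|u\|_{Y_T}\|v\|_{Y_T}.
\]
\end{thm}

Since $X^{0,1}\subset Y$, we also have $\|\cD F\|_{Y_T}\lesssim T^{1/2}\|F\|_{L^\infty_tL^2}$. Let $\gamma\ge0$ and $\|u_0\|,\|f\|<r$. The contraction principle gives a time $T=T(r,\gamma)$ and a unique solution $u\in Y_T$ of \eqref{dKP}, with $\|u\|_{Y_T}\lesssim r$. The map $(u_0,f)\mapsto u$ is Lipschitz and smooth, and it commutes with translations. Hence, if $u_0,f\in H^m$, then $\p^\alpha u\in Y_T$ for all spatial derivatives of order $|\alpha|\le m$. Approximating by smooth data, we obtain
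\begin{equation}\label{energy}
\|u(t)\|^2=e^{-2\gamma t}\|u_0\|^2+2\int_0^te^{-2\gamma(t-s)}(f,u(s))\,ds,
\end{equation}
so solutions are global. For $\gamma>0$ it follows that
\begin{equation}\label{absorb}
\|u(t)\|\le e^{-\gamma t}\|u_0\|+\gamma^{-1}\|f\|.
\end{equation}

\subsection{Smoothing Estimate}

\begin{thm}\label{smoothing}
Let $u$ denote the solution of \eqref{KP} with data $u_0\in L^2_0$.
\begin{enumerate}[(a)]
\item If $0\le a<\frac12$, then $u-e^{t\cL}u_0\in C(\R;H^{a,0})$, and for $\|u_0\|\le r$,
\[
\|u(t)-e^{t\cL}u_0\|_{H^{a,0}}\le C(a,r)(1+|t|).
\]
\item For all $r,T>0$, the set
\[
\{u(t)-e^{t\cL}u_0:\ u_0\text{ smooth},\ \|u_0\|\le r,\ 0\le t\le T\}
\]
is unbounded in $H^{1/2,0}$ and is not relatively compact in $L^2$.
\end{enumerate}
\end{thm}

\begin{remark}
A uniform gain of any positive number of $y$ derivatives, together with part (a), would make the set in part (b) relatively compact. So there is no such gain.
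\end{remark}

\subsection{The Global Attractor}

Let $U(t)$ be the semigroup defined by \eqref{dKP} on $L^2_0$.

\begin{definition}
A global attractor is a compact set $\cA\subset L^2_0$ such that $U(t)\cA=\cA$ for $t\ge0$, and $\operatorname{dist}(U(t)u_0,\cA)\to0$ as $t\to\infty$, uniformly on bounded sets of data. Its fractal dimension is $\limsup_{\epsilon\to0}\log N_\epsilon/\log(1/\epsilon)$, where $N_\epsilon$ is the least number of sets of diameter at most $\epsilon$ that cover $\cA$.
\end{definition}

We use the following standard criterion.

\begin{thm}[\cite{Te}]\label{criterion}
Let $U(t)$ be a continuous semigroup on a Banach space. Suppose that it has a bounded absorbing set, and that $U(t_j)\varphi_j$ has a convergent subsequence whenever $(\varphi_j)$ is bounded and $t_j\to\infty$. Then it has a global attractor.
\end{thm}

\begin{thm}\label{existence}
For every $\gamma>0$ and $f\in L^2_0$, equation \eqref{dKP} has a global attractor $\cA$ in $L^2_0$. If $g=(\gamma-\cL)^{-1}f$, then $\cA-g$ is bounded in $H^{a,0}$ for every $a<\frac12$.
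\end{thm}

\begin{thm}\label{structure}
The attractor has the following properties.
\begin{enumerate}[(a)]
\item Its fractal dimension is finite. Moreover, there is $J$ such that any two solutions with $\|P_J(u-u')(t)\|\to0$ satisfy $\|(u-u')(t)\|\to0$ as $t\to\infty$.
\item If $f\in H^s$ for some $s\ge0$, then $\cA$ is a compact subset of $H^s$.
\item If $f$ is real analytic, then $\|\p^\alpha\varphi\|\le C^{|\alpha|+1}|\alpha|!$ for all $\varphi\in\cA$ and all $\alpha$.
\end{enumerate}
\end{thm}

\begin{remark}
For KdV, an $L^2$ force gives an attractor in $H^3$ \cite{Go}. There is no such gain here. The symbol $\omega$ vanishes on the parabolas $n=\pm k^2$, and $g=f/\gamma$ if $f$ has its Fourier support there. If such an $f$ lies in no $H^{a,0}$ with $a>0$, then by Theorem \ref{existence} no point of $\cA$ has positive Sobolev regularity.
\end{remark}

\section{Proof of Theorem \ref{smoothing}}

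\subsection{The upper bound}

We allow damping and forcing in this subsection, since both are needed later. Given an output frequency $\zeta$ and an input frequency $\zeta_j$, put
\begin{equation}\label{zdef}
l_j=k-k_j,\qquad p_j=k_jl_j,\qquad q_j=\frac1{\sqrt3}\Big(n_j-\frac{k_jn}{k}\Big),\qquad z_j=p_j+iq_j .
\end{equation}
For $\zeta=\zeta_1+\zeta_2$, the resonance function is
\begin{equation}\label{Omega}
\Omega=\omega(\zeta)-\omega(\zeta_1)-\omega(\zeta_2)=3kk_1k_2+\frac{(kn_1-k_1n)^2}{kk_1k_2}=\frac{3k|z_1|^2}{p_1}.
\end{equation}
It never vanishes. Define
\[
B(u,v)_\zeta=\sum_{\zeta_1+\zeta_2=\zeta}\frac k\Omega\,u_{\zeta_1}v_{\zeta_2},\qquad R(u)=B\big(u,(u^2)_x\big).
\]
The operator $B$ is symmetric, and by the definition of $\Omega$,
\begin{equation}\label{Leibniz}
(\p_t-\cL)B(u,v)=B\big((\p_t-\cL)u,v\big)+B\big(u,(\p_t-\cL)v\big)-(uv)_x .
\end{equation}
The nonlinear part of a solution of \eqref{dKP} is
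\[
\cN(t)=u(t)-e^{t(\cL-\gamma)}u_0-\int_0^te^{s(\cL-\gamma)}f\,ds .
\]

\begin{prop}\label{dbp}
For $\gamma\ge0$ and smooth $u_0$ and $f$,
\begin{align*}
\cN(t)={}&B(u,u)(t)-e^{t(\cL-\gamma)}B(u_0,u_0)\\
&+\int_0^te^{(t-s)(\cL-\gamma)}\big[\gamma B(u,u)-2B(u,f)+2R(u)\big](s)\,ds .
\end{align*}
\end{prop}

\begin{proof}
By \eqref{Leibniz} and the equation,
\[
(\p_t-\cL+\gamma)B(u,u)=-(u^2)_x-\gamma B(u,u)+2B(u,f)-2R(u).
\]
Subtract this from $(\p_t-\cL+\gamma)\cN=-(u^2)_x$ and integrate.
\end{proof}

The next two estimates are proved in Section \ref{estimates}.

\begin{prop}\label{Best}
If $0\le a<\frac12$, then $\|B(u,v)\|_{H^{a,0}}\lesssim\|u\|\|v\|$.
\end{prop}

\begin{prop}\label{Rest}
If $0\le a<\frac12$, there is $\epsilon>0$ such that
\[
\|R(u)\|_{X^{a,-1/2+\epsilon}}\lesssim\|u\|_Y^3
\]
for all $u\in Y$ with finitely many spatial Fourier modes.
\end{prop}

For $0\le t\le1$, the functions $s\mapsto 1_{[0,t]}(s)e^{-\gamma(t-s)}$ are uniformly bounded in $H^{1/2-\epsilon}(\R)$. By duality in time, applied to each Fourier coefficient,
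\[
\Big\|\int_0^te^{(t-s)(\cL-\gamma)}F(s)\,ds\Big\|_{H^{a,0}}\lesssim\|F\|_{X^{a,-1/2+\epsilon}} .
\]
Let $u_0$ and $f$ be smooth with norms less than $r$, and let $T=T(r,\gamma)$. Extend $u|_{[0,T]}$ to $\tilde u$ with $\|\tilde u\|_Y\lesssim r$. Apply the last inequality to $F=R(P_J\tilde u)$ and let $J\to\infty$. The three propositions give
\begin{equation}\label{local}
\sup_{0\le t\le T}\|\cN(t)\|_{H^{a,0}}\le C(a,r,\gamma).
\end{equation}
By continuous dependence and Fatou's lemma, the smoothness assumption on $u_0$ and $f$ can be dropped.

Suppose now that $\|u(t)\|<r$ for all $t\ge0$. Split the Duhamel integral for $\cN(t)$ into intervals of length $T$ and one shorter interval, and apply \eqref{local} on each. This gives
\begin{equation}\label{global}
\|\cN(t)\|_{H^{a,0}}\le C(a,r,\gamma)\sum_{0\le j\le t/T}e^{-\gamma jT}.
\end{equation}
For $\gamma=0$ and $f=0$ the norm $\|u(t)\|$ is constant, and \eqref{global} is the bound in part (a) for $t\ge0$. Negative times follow from the symmetry $(t,x)\mapsto(-t,-x)$. For continuity, interpolate between continuity in $L^2$ and local boundedness in $H^{a',0}$, where $a<a'<\frac12$.

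\subsection{Optimality}

We first show the failure of compactness. Let $V$ solve $V_t+V_{xxx}+(V^2)_x=0$ with $V(0)=r\cos x$. Its nonlinear part $W(t)=V(t)-e^{-t\p_x^3}V(0)$ has mean zero, and it is nonzero for small $t>0$. For $n\in\Z$, the function $V(t,x+ny-n^2t)$ solves \eqref{KP} and has nonlinear part $W(t,x+ny-n^2t)$. For fixed $t$ these nonlinear parts all have the same norm, and they tend weakly to zero as $n\to\infty$. So they have no convergent subsequence.

We turn to the endpoint. For large $N$, define real trigonometric polynomials $\phi$ and $\psi$ by
\begin{align*}
\phi_\zeta&=N^{-3/2}&&\text{for }8N\le|k|\le12N,\quad|n|\le2N^2,\\
\psi_\zeta&=ik^{-1}(N\log N)^{-1/2}&&\text{for }N^{9/10}\le|k|\le N,\quad|n|\le N|k|,
\end{align*}
with all other coefficients zero. Both have norm $\approx1$. Take $u_0=c(\phi+\psi)$, where $c=c(r)>0$ is so small that $\|u_0\|\le r$. Put $t_N=N^{-14/5}$.

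Let $\|v\|_{(s)}=\|(1+k^2/N^2+n^2/N^4)^{s/2}v_\zeta\|_{\ell^2}$. By Cauchy--Schwarz, $\sum_\zeta|v_\zeta|\lesssim N^{3/2}\|v\|_{(2)}$. Hence
\[
\|(vw)_x\|_{(s)}\lesssim N^{5/2}\|v\|_{(s+1)}\|w\|_{(s+1)},\qquad s\ge1 .
\]
The classical energy estimate, with the derivatives $N^{-1}\p_x$ and $N^{-2}\p_y$, gives $\frac d{dt}\|u\|_{(4)}\lesssim N^{5/2}\|u\|_{(4)}^2$. Thus $\|u\|_{(4)}\lesssim1$ on $[0,t_N]$. Duhamel's formula now gives $\|u-e^{t\cL}u_0\|_{(3)}\lesssim t_NN^{5/2}$ on this interval. Let $u^{(2)}=-\cD[((e^{t\cL}u_0)^2)_x]$. A second use of Duhamel's formula gives
\begin{equation}\label{error}
\|u-e^{t\cL}u_0-u^{(2)}\|\lesssim t_N^2N^5=N^{-3/5},\qquad 0\le t\le t_N.
\end{equation}

Let $Q=\{9N\le k\le11N,\ |n|\le N^2\}$. Only products of $\phi$ with $\psi$ contribute to frequencies $\zeta\in Q$, and $\zeta-\zeta_1$ lies in the Fourier support of $\phi$ whenever $\psi_{\zeta_1}\ne0$. Therefore
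\[
ie^{-it\omega(\zeta)}u^{(2)}_\zeta(t)=2c^2N^{-3/2}\sum_{\zeta_1}\frac k\Omega\,\frac{\psi_{\zeta_1}}i\,(1-e^{-it\Omega}).
\]
By \eqref{Omega}, we have $\Omega/k_1\approx N^2$ in this sum. So each coefficient $k\psi_{\zeta_1}/(i\Omega)$ is positive, and $|\Omega|t_N\gtrsim N^{1/10}$. The average of $1-\cos(t\Omega)$ over $[0,t_N]$ is then at least $\frac12$. It follows that the average of the left side has real part
\[
\gtrsim N^{-3/2}\sum_{N^{9/10}\le k_1\le N}\frac{Nk_1}{Nk_1^2(N\log N)^{1/2}}\approx N^{-2}(\log N)^{1/2}.
\]
Since $|Q|\approx N^3$, there is $t\le t_N$ with $\|u^{(2)}_\zeta(t)\|_{\ell^2(Q)}\gtrsim N^{-1/2}(\log N)^{1/2}$. This dominates the error \eqref{error}, and so
\[
\|u(t)-e^{t\cL}u_0\|_{H^{1/2,0}}\gtrsim(\log N)^{1/2}.
\]
Part (b) follows. \qed

\section{Proof of Existence of the Global Attractor}

The energy method requires weak continuity of the flow. We deduce it from the growth of $\Omega$.

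\begin{lem}\label{weak}
If $u_0^j\rightharpoonup u_0$ in $L^2_0$, then $U(t)u_0^j\rightharpoonup U(t)u_0$ for every $t\ge0$.
\end{lem}

\begin{proof}
It suffices to work on a local existence interval $[0,T]$. The solutions $u^j$ have extensions which are bounded in $Y$, and we denote these by $u^j$ as well. A subsequence converges weakly in $X^{0,1/2}$ to some $v$. The $Y$ norm is convex and lower semicontinuous on this space, so $v\in Y$. By the equation, the functions $u^j_\zeta$ are uniformly Lipschitz on $[0,T]$ for each fixed $\zeta$. Hence they converge uniformly to $v_\zeta$ there. By uniqueness, it remains only to show that $v$ solves \eqref{dKP}.

Fix $\zeta\in\Gamma$ and $\chi\in C_c^\infty(0,T)$. For $w\in Y$, put $c_{\zeta_1}(t)=e^{-it\omega(\zeta_1)}w_{\zeta_1}(t)$, so that $\sum\|c_{\zeta_1}\|_{H^{1/2}(\R)}^2\lesssim\|w\|_Y^2$. Let $\zeta_1+\zeta_2=\zeta$. Plancherel's theorem and the inequality $\lb\lambda\rb\lesssim\lb\tau\rb\lb\tau+\lambda\rb$ give
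\[
\Big|\int\chi\,w_{\zeta_1}w_{\zeta_2}\,dt\Big|\le C_\chi\lb\omega(\zeta)-\Omega\rb^{-1/2}\|c_{\zeta_1}\|_{H^{1/2}}\|c_{\zeta_2}\|_{H^{1/2}} .
\]
By \eqref{Omega}, $|\Omega|\ge3|z_1|\to\infty$ as $|\zeta_1|\to\infty$. So the terms with $|\zeta_1|>J$ contribute $o(1)$ to $\int\chi\,(w^2)_\zeta\,dt$ as $J\to\infty$, uniformly on bounded subsets of $Y$. Each of the finitely many other terms converges along the subsequence. Thus $\int\chi\,((u^j)^2)_\zeta\,dt\to\int\chi\,(v^2)_\zeta\,dt$, and we may pass to the limit in the equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
By \eqref{absorb}, the ball of radius $r_0=1+\|f\|/\gamma$ is absorbing. Let $(\varphi_j)$ be bounded and let $t_j\to\infty$. After a diagonal extraction, $U(t_j-m)\varphi_j\rightharpoonup\psi_m$ for every integer $m\ge0$. Lemma \ref{weak} gives $U(m)\psi_m=\psi_0$.

Apply \eqref{energy} on $[0,m]$ to the data $U(t_j-m)\varphi_j$ and to the data $\psi_m$. By Lemma \ref{weak} and dominated convergence,
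\begin{align*}
\limsup_j\|U(t_j)\varphi_j\|^2&\le e^{-2\gamma m}r_0^2+2\int_0^me^{-2\gamma(m-s)}(f,U(s)\psi_m)\,ds\\
&\le e^{-2\gamma m}r_0^2+\|\psi_0\|^2 .
\end{align*}
Letting $m\to\infty$, we see that $U(t_j)\varphi_j\to\psi_0$ in norm. Theorem \ref{criterion} now gives the attractor.

For the last assertion, note that $\cN(t)=u(t)-g-e^{t(\cL-\gamma)}(u_0-g)$. Since $\gamma>0$, \eqref{global} bounds this in $H^{a,0}$, uniformly for $t\ge0$ and $u_0\in\cA$. Given $\varphi\in\cA$ and $t>0$, choose $u_0\in\cA$ with $u(t)=\varphi$. As $t\to\infty$, the corresponding $\cN(t)$ tends to $\varphi-g$ in $L^2$. So $\varphi-g$ satisfies the same bound.
\end{proof}

\section{Dimension and Regularity of the Attractor}

Fix $r>r_0+\|f\|$, and choose $\rho\approx r$ so that the local solutions with $\|u_0\|<r$ satisfy $\|u\|_{Y_T}<\rho/2$. Consider the linear equation
\begin{equation}\label{lin}
w=e^{t\cL}\varphi-\cD[\gamma w+(vw)_x]+W,
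\end{equation}
where $v,W\in Y_T$ are real and $\|v\|_{Y_T}<\rho$. We fix $T$ so small that $w\mapsto\cD[\gamma w+(vw)_x]$ has norm at most $\frac12$ on $Y_T$ for all such $v$. Then \eqref{lin} has a unique solution, and
\begin{equation}\label{linbound}
\|w\|_{Y_T}\lesssim\|\varphi\|+\|W\|_{Y_T}.
\end{equation}
For $W=0$ write $S_v\varphi=w(T)$. By Theorem \ref{Bourgain}, $S_v$ depends continuously on $v\in Y_T$ in operator norm.

\begin{prop}\label{compact}
The operator $S_v-e^{T(\cL-\gamma)}$ is compact on $L^2_0$.
\end{prop}

\begin{proof}
By continuity in $v$, we may truncate the space-time Fourier transform of an extension of $v$. So assume that $v$ has finitely many spatial modes and is smooth in time. Define
\[
\cM w=-(vw)_x,\qquad \cK w=B(v,w),\qquad \cK'w=B(v_t-\cL v,w).
\]
Each Fourier coefficient of these expressions is a finite sum, so the computation below is valid coefficient by coefficient.

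After multiplying $w$ by $e^{\gamma t}$, we have $(\p_t-\cL)w=\cM w$. Identity \eqref{Leibniz} reads $(\p_t-\cL)\cK=\cK(\p_t-\cL)+\cM+\cK'$. Using it twice, we find
\begin{equation}\label{nf2}
(\p_t-\cL)\big(w-\cK w+\tfrac12\cK^2w\big)=\mathcal Ew,
\end{equation}
where
\[
\mathcal E=-\cK'+\tfrac12\big(\cK\cK'+\cK'\cK+\cK^2\cM\big)+\tfrac12(\cM\cK-\cK\cM).
\]

Let $\varrho(\zeta)=|k|+|n/k|$. Since $\varrho^2\ge k^2+2|n|$, this weight tends to infinity with $|\zeta|$. For a fixed frequency $\zeta_1$ of $v$, the multiplier in $\cK$ is $\mathfrak b(\zeta)=k/\Omega=\frac13\operatorname{Re}z_1^{-1}$. We set it equal to zero if $\zeta$ or $\zeta-\zeta_1$ is not in $\Gamma$. By \eqref{zdef}, $|z_1|\approx\varrho$ for large $\zeta$. Hence the multipliers of $\cK$ and $\cK'$ are $O(\varrho^{-1})$. Those of $\cM$ are $O(\varrho)$. So all terms of $\mathcal E$, except possibly the commutator, have multipliers $O(\varrho^{-1})$.

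In $((\cM\cK-\cK\cM)w)_\zeta$, the coefficient of $v_{\zeta_1}v_{\zeta_2}w_{\zeta-\zeta_1-\zeta_2}$ is
\[
-i\big[k\,\mathfrak b(\zeta-\zeta_2)-(k-k_1)\mathfrak b(\zeta)\big].
\]
For bounded $k$, both terms are $O(\varrho^{-1})$. For large $|k|$, replacing $\zeta$ by $\zeta-\zeta_2$ changes $z_1$ by $O(\varrho/|k|)$. It therefore changes $\mathfrak b$ by $O(\varrho^{-1}|k|^{-1})$, and the coefficient is again $O(\varrho^{-1})$.

Integrate \eqref{nf2} over $[0,T]$ and use $\sup_t\|w(t)\|\lesssim\|\varphi\|$. We obtain
\[
\big\|\varrho(\zeta)\,(w(T)-e^{T\cL}\varphi)_\zeta\big\|_{\ell^2}\le C(v)\|\varphi\|,
\]
which implies compactness.
\end{proof}

Let $\cU\subset Y_T$ be the set of all spatial translates of solutions with $u(0)\in\cA$. It is compact, because $\cA$ is compact and translations act continuously on $Y_T$. By Proposition \ref{compact}, the operators $S_v-e^{T(\cL-\gamma)}$ with $v\in\cU+\cU$ form a norm-compact family of compact operators. Hence $\|(S_v-e^{T(\cL-\gamma)})(1-P_J)\|\to0$ as $J\to\infty$, uniformly in these $v$. Fix $\theta\in(e^{-\gamma T},1)$. Then there are $J$, $C$, and a neighborhood $\mathcal O$ of $\cU+\cU$ in $Y_T$, such that the solutions of \eqref{lin} with $v\in\mathcal O$ satisfy
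\begin{equation}\label{squeeze}
\|w(T)\|\le\theta\|\varphi\|+C\|P_J\varphi\|+C\|W\|_{Y_T}.
\end{equation}

\subsection{Proof of Theorem \ref{structure}(a)}

The passage from \eqref{squeeze} to finite dimension is the usual quasi-stability argument; see \cite{CL}. The difference of two solutions $u,u'$ solves \eqref{lin} with $v=u+u'$ and $W=0$. Since $P_J$ has finite rank, any subset of $\cA$ of diameter at most $d$ splits into at most $M$ pieces whose projections have diameter at most $(1-\theta)d/(2C)$. Here $M$ does not depend on $d$. By \eqref{squeeze}, $U(T)$ maps each piece to a set of diameter at most $(1+\theta)d/2$. As $U(T)\cA=\cA$, iteration shows that the dimension is at most $\log M/\log\frac2{1+\theta}$.

Now let $u,u'$ be any solutions with $\|P_J(u-u')(t)\|\to0$. Both approach $\cA$, so $(u+u')(jT+\cdot)\in\mathcal O$ for large $j$. The numbers $d_j=\|(u-u')(jT)\|$ therefore satisfy $d_{j+1}\le\theta d_j+o(1)$, and they tend to zero. Estimate \eqref{linbound} handles the intermediate times. \qed

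\subsection{Proof of Theorem \ref{structure}(b) and (c)}

For a Fourier multiplier $\Lambda$, let $[\Lambda]=\sup\|\Lambda u\|_{Y_T}$, where the supremum is over solutions with $u(0)\in\cA$. Suppose that $\Lambda\cA$ is bounded in $L^2$, and that each $\Lambda u$ lies in $Y_T$ and solves \eqref{lin} with $\varphi=\Lambda u(0)$ and $v\in\cU+\cU$. By invariance, $\sup\|\Lambda u(T)\|=\sup\|\Lambda u(0)\|$. So the first term on the right of \eqref{squeeze} can be absorbed, and \eqref{linbound} gives
\begin{equation}\label{Lambda}
[\Lambda]\le C\Big(\max_{|\zeta|\le J}|\Lambda(\zeta)|+\sup\|W\|_{Y_T}\Big),
\end{equation}
with $C$ independent of $\Lambda$.

Assume that $f\in H^m$ and that $\cA$ is bounded in $H^m$, for some integer $m\ge0$. This holds for $m=0$. If $1\le|\alpha|\le m$, then $\p^\alpha u$ solves \eqref{lin} with $v=2u$ and
\[
W=\cD\Big[\p^\alpha f-\sum_{0<\beta<\alpha}\binom\alpha\beta\big(\p^\beta u\,\p^{\alpha-\beta}u\big)_x\Big].
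\]
Let $M_j=\max_{|\alpha|=j}[\p^\alpha]$. By \eqref{Lambda} and Theorem \ref{Bourgain},
\begin{equation}\label{recursion}
M_j\le C\Big(J^j+\max_{|\alpha|=j}\|\p^\alpha f\|+\sum_{0<i<j}\binom jiM_iM_{j-i}\Big),\qquad1\le j\le m,
\end{equation}
with $C$ independent of $j$ and $m$. In particular these $M_j$ are finite.

Next let $\Delta_hu=u(\cdot+h)-u$ for $h\in\R^2$. If $|\alpha|\le m$, then $\p^\alpha\Delta_hu$ solves \eqref{lin} with $v=u+u(\cdot+h)$ and
\[
W=\cD\Big[\p^\alpha\Delta_hf-\sum_{0<\beta\le\alpha}\binom\alpha\beta\big(\p^\beta v\,\p^{\alpha-\beta}\Delta_hu\big)_x\Big].
\]
By \eqref{Lambda} and induction on $|\alpha|$, we get $[\p^\alpha\Delta_h]\le C_m(|h|+\|\Delta_hf\|_{H^m})$. Thus
\begin{equation}\label{modulus}
\sup_{\varphi\in\cA}\|\Delta_h\varphi\|_{H^m}\le C_m\big(|h|+\|\Delta_hf\|_{H^m}\big).
\end{equation}
If $f\in H^{m+1}$, the right side is $O(|h|)$, and so $\cA$ is bounded in $H^{m+1}$. By induction, \eqref{modulus} holds for $m=\lfloor s\rfloor$.

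If $s=m$, then \eqref{modulus} and the Kolmogorov--Riesz criterion show that $\cA$ is compact in $H^s$. If $0<s-m<1$, we use
\[
\|\varphi\|_{H^s}^2\approx\|\varphi\|_{H^m}^2+\int_{|h|\le1}\frac{\|\Delta_h\varphi\|_{H^m}^2}{|h|^{2+2(s-m)}}\,dh .
\]
By \eqref{modulus}, the integrand has an integrable majorant that does not depend on $\varphi\in\cA$. So $\cA\subset H^s$, and by dominated convergence a sequence in $\cA$ that converges in $H^m$ also converges in $H^s$. This proves (b).

If $f$ is analytic, then \eqref{recursion} holds for all $j\ge1$. For some $D$, the numbers $a_j=M_j/j!$ satisfy $a_j\le D^j+C\sum_{0<i<j}a_ia_{j-i}$. They are therefore bounded by the Taylor coefficients of the solution of
\[
F(z)=\frac{Dz}{1-Dz}+CF(z)^2,\qquad F(0)=0 .
\]
This solution is analytic near zero, so $a_j$ grows at most exponentially. This proves (c). \qed

\section{Proofs of Smoothing Estimates}\label{estimates}

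We need two lemmas. The first is a simple variant of the bilinear estimates in \cite{Bo}, together with a bound for the zero mode in $x$.

\begin{lem}\label{bilinear}
Let $b>\frac12$. For $j=1,2$, let $F_j$ have norm at most one in $\ell^2L^2(\Gamma\times\R)$ and be supported where $|k|\approx N_j$. Set $\Pi=(\lb\sigma\rb^{-b}F_1)*(\lb\sigma\rb^{-b}F_2)$ and $M=\min(N_1,N_2)$. Then
\begin{enumerate}[(a)]
\item $\|\Pi\|_{\ell^2L^2(k\ne0)}^2\lesssim M\log(2M)$;
\item $\|\Pi\|_{\ell^2L^2(k=0,\,|n|\ge Z)}^2\lesssim1+M/Z$ for $Z>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $M=N_1$. For (a), apply Cauchy--Schwarz and integrate in $\tau_1$. It then suffices to bound $\sum_{\zeta_1}\lb\sigma+\Omega\rb^{-2b}$, uniformly in $\zeta$ and $\sigma$. Put $\lambda=k_1k_2/k$, so that $\Omega=3kk_1k_2+(n_1-k_1n/k)^2/\lambda$. Since $|k_2|\le2|kk_1|$, we have $|\lambda|\lesssim M^2$. Comparison with an integral gives
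\[
\sum_{n_1}\lb\sigma+\Omega\rb^{-2b}\lesssim1+|\lambda|^{1/2}\lb\sigma+3kk_1k_2\rb^{-1/2}.
\]
Let $r_1,r_2$ be the complex roots of $\sigma+3kk_1(k-k_1)$, viewed as a polynomial in $k_1$. Then
\[
\lb\sigma+3kk_1k_2\rb^{-1/2}\lesssim\lb k_1-r_1\rb^{-1}+\lb k_1-r_2\rb^{-1}.
\]
Summing over the $O(M)$ values of $k_1$ proves (a).

For (b), fix $k_1=-k_2$. Then $\omega(\zeta_1)+\omega(\zeta_2)=-n(2n_1-n)/k_1$. The corresponding sum over $n_1$ is therefore $O(1+M/Z)$. Now sum over $k_1$, using the triangle inequality and Cauchy--Schwarz.
\end{proof}

Let $\zeta=\zeta_1+\zeta_2+\zeta_3$, and keep the notation \eqref{zdef}. Then $q_1+q_2+q_3=0$, and the cubic resonance function is
\[
\Phi=\omega(\zeta)-\sum_{j=1}^3\omega(\zeta_j)=3\Big(l_1l_2l_3+\sum_{j=1}^3\frac{q_j^2}{k_j}\Big).
\]
Using \eqref{Omega} and symmetrizing, we find
\[
R(u)_\zeta=\frac i9\sum_{\zeta_1+\zeta_2+\zeta_3=\zeta}m\,u_{\zeta_1}u_{\zeta_2}u_{\zeta_3},\qquad m=\sum_{j=1}^3\frac{k_jl_j^2}{|z_j|^2},
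\]
where a term of $m$ with $l_j=0$ is read as zero. The $j$th term of $m$ is at most $1/|k_j|$ in absolute value.

\begin{lem}\label{factor}
Let $e_2=k_1k_2+k_1k_3+k_2k_3$ and $e_3=k_1k_2k_3$. If $z_1z_2z_3\ne0$, then $m=\frac13\Phi\Psi$, where
\[
\Psi=\frac{e_3\big(e_2l_1l_2l_3+\sum_jk_jq_j^2\big)}{|z_1z_2z_3|^2}=\frac12\sum_{i<j}\operatorname{Re}\frac1{z_i\bar z_j}.
\]
\end{lem}

\begin{proof}
All sums below are cyclic in $(1,2,3)$. The first assertion is
\[
\sum k_1l_1^2(p_2^2+q_2^2)(p_3^2+q_3^2)=e_3\Big(l_1l_2l_3+\sum\frac{q_1^2}{k_1}\Big)\Big(e_2l_1l_2l_3+\sum k_1q_1^2\Big).
\]
We compare terms of equal degree in $q$. On both sides, the term of degree zero is $e_2e_3(l_1l_2l_3)^2$. In degree two, the coefficient of $q_1^2$ is $k_2k_3l_1l_2^2l_3^2$ on both sides, because $l_1=k_2+k_3$ and $k_1^2+e_2=l_2l_3$. Since $\sum q_1=0$, we have $\sum q_1^4=2\sum q_2^2q_3^2$. So the term of degree four on the right is
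\[
e_3\sum\Big(2+\frac{k_2}{k_3}+\frac{k_3}{k_2}\Big)q_2^2q_3^2=\sum k_1l_1^2q_2^2q_3^2,
\]
which agrees with the left side.

For the second formula, write
\[
|z_1z_2z_3|^2\sum\operatorname{Re}\frac1{z_2\bar z_3}=\sum(p_1^2+q_1^2)(p_2p_3+q_2q_3).
\]
The term of degree zero is $p_1p_2p_3\sum p_1=2e_2e_3l_1l_2l_3$. The term of degree four is $q_1q_2q_3\sum q_1=0$. In degree two, substitute $2q_2q_3=q_1^2-q_2^2-q_3^2$ and its cyclic versions. The coefficient of $q_1^2$ becomes $\frac12(p_1^2-(p_2-p_3)^2)=2e_3k_1$, as required.
\end{proof}

We also record some formulas for the case $l_3=0$, $z_1z_2\ne0$. Here $k_1=-k_2=\kappa$, $l_1=k-\kappa$, and $l_2=k+\kappa$. Put $\mu_\pm=l_1q_2\pm l_2q_1$. Direct substitution gives
\begin{equation}\label{deg1}
m=\frac{\kappa\mu_+\mu_-}{|z_1z_2|^2},\qquad\Phi=\frac{3q_3\mu_-}{k\kappa},\qquad|\kappa\mu_\pm|=|p_1q_2\mp p_2q_1|\le|z_1z_2| .
\end{equation}
Moreover $k\mu_++\kappa\mu_-=-l_1l_2q_3$. Eliminating $\mu_+$, we get
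\begin{equation}\label{deg2}
|m|=\Big|-\frac{(\kappa\mu_-)^2}{k|z_1z_2|^2}+\frac{p_1p_2\Phi}{3|z_1z_2|^2}\Big|\le\frac1{|k|}+\frac{|\Phi|}{|z_1z_2|}.
\end{equation}

\subsection{Proof of Proposition \ref{Best}}

By \eqref{Omega}, $|k/\Omega|\le|z_1|^{-1}$. For fixed $\zeta$,
\[
\sum_{k_1\ne0,k}\ \sum_{n_1}\frac1{p_1^2+q_1^2}\lesssim\sum_{k_1\ne0,k}\frac1{|k_1(k-k_1)|}\lesssim\frac{\log(2|k|)}{|k|}\lesssim|k|^{-2a}.
\]
The proposition follows by Cauchy--Schwarz. \qed

\subsection{Proof of Proposition \ref{Rest}}

Consider first the terms with $z_1z_2z_3=0$. Say $z_3=0$, so that $\zeta_3=\zeta$, $\zeta_2=-\zeta_1$, and $\Phi=0$. If $z_1z_2\ne0$, then $|m|\le1/|k|$ by \eqref{deg2}. Otherwise $\zeta_1=\pm\zeta$ and $m=-1/k$. So these terms contribute $O(|k|^{-1}|u_\zeta(t)|\,\|u(t)\|^2)$ to $R(u)_\zeta(t)$. Their norm in $X^{1,0}$ is $O(\|u\|_Y^3)$. From now on $z_1z_2z_3\ne0$, and hence $|z_j|\ge1/\sqrt3$.

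Put $\zeta_4=-\zeta$ and $\sigma_j=\tau_j-\omega(\zeta_j)$. By duality, and because $b_1>\frac14$, it suffices to bound
\begin{equation}\label{form}
\sum_{\zeta_1+\dots+\zeta_4=0}\ \int_{\tau_1+\dots+\tau_4=0}\frac{|k|^a|m|\,F_1F_2F_3F_4}{\lb\sigma_4\rb^{1/2-\epsilon}\prod_{j=1}^3\lb\sigma_j\rb^{1/2}\lb\sigma_j/k_j^3\rb^{1/4}}
\end{equation}
for nonnegative functions $F_j=F_j(\zeta_j,\tau_j)$ of norm one in $\ell^2L^2$.

Split the frequencies into dyadic blocks on which
\[
|k_j|\approx N_j\quad(j\le4),\qquad|l_j|\approx L_j,\quad|z_j|\approx Z_j\quad(j\le3).
\]
The value $L_j=0$ is allowed. Write
\[
N=N_4,\qquad N_*=\max_{j\le4}N_j,\qquad H=\max(N_*,Z_1,Z_2,Z_3).
\]
There are $O(\log^{10}(2H))$ blocks with a given $H$, and $|\Phi|\lesssim H^3$ on each of them.

Fix a block, and consider the region where $|\sigma_i|$ is the largest of the four modulations. Since $\sum_j\sigma_j=\Phi$, we have $\lb\sigma_i\rb\gtrsim\lb\Phi\rb$. So the multiplier in \eqref{form} is at most
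\[
CN^aH^{12\epsilon}G_i^{1/2}\prod_{j\ne i}\lb\sigma_j\rb^{-1/2-\epsilon},
\]
where, with suprema taken over the block,
\[
G_4=\sup\frac{m^2}{\lb\Phi\rb},\qquad G_i=\sup\frac{m^2}{\lb\Phi\rb\lb\Phi/k_i^3\rb^{1/2}}\le G_4\quad(i\le3).
\]

Choose a \emph{partner} $j\ne i$, and let $i',j'$ be the two remaining indices. Apply Cauchy--Schwarz in the variables $(\zeta_i+\zeta_j,\tau_i+\tau_j)$. This leaves the product of the $\ell^2L^2$ norms of two convolutions, which we estimate as follows.

Let $\nu_{ij}=\nu_{ji}$ be a number with this property: for one of the two indices, each value of its frequency occurs in the block with at most $\nu_{ij}$ values of the other frequency. The convolution restricted to the pairs $(\zeta_i,\zeta_j)$ that occur in the block maps $\ell^2\times\ell^2$ to $\ell^2$ with norm at most $\nu_{ij}^{1/2}$. This follows from duality and Cauchy--Schwarz. Also, $\lb\sigma_j\rb^{-1/2-\epsilon}F_j$ is bounded in $\ell^2L^1$. By Young's inequality in $\tau$, the pair $(i,j)$ contributes $O(\nu_{ij}^{1/2})$.

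For the pair $(i',j')$ we use Lemma \ref{bilinear}. Note that $k_{i'}+k_{j'}=\pm l_c$ for some $c\le3$. If $l_c=0$, then $|n_{i'}+n_{j'}|\approx Z_c$. So this pair contributes $O((\beta_{i'j'}\log(2H))^{1/2})$, where
\[
\beta_{i'j'}=\min(N_{i'},N_{j'})\quad\text{if }L_c\ne0,\qquad\beta_{i'j'}=1+N_*/Z_c\quad\text{if }L_c=0 .
\]
Altogether, the region contributes at most
\begin{equation}\label{block}
CN^aH^{12\epsilon}\big(E_i\log(2H)\big)^{1/2},\qquad E_i=G_i\,\nu_{ij}\,\beta_{i'j'} .
\end{equation}

We claim that for every block and every $i$, the partner can be chosen so that
\begin{equation}\label{claim}
E_i\lesssim N_*^{-1}\qquad\text{and}\qquad\nu_{ij}\beta_{i'j'}\lesssim N_*^2H .
\end{equation}
Let us see that this suffices. If $H\gg N_*^2$, then two of the $Z_j$ are $\approx H$, because $|p_j|\lesssim N_*^2$ and $\sum q_j=0$. The first formula for $\Psi$ then gives $G_4\lesssim\sup|m\Psi|\lesssim N_*^4H^{-2}$, and so $E_i\lesssim N_*^6/H$. If $H\lesssim N_*^2$, this last bound follows from $E_i\lesssim N_*^{-1}$. Taking a geometric mean of the two bounds, we get
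\[
E_i\lesssim N_*^{-1+7\delta}H^{-\delta},\qquad0\le\delta\le1 .
\]
Choose $\delta=(1-2a)/7$ and $\epsilon=\delta/48$. Then \eqref{block} is $O(H^{-\delta/4}\log^{1/2}(2H))$, which is summable over the blocks.

It remains to prove \eqref{claim}. In each case below, the second inequality is immediate from the stated values of $\nu_{ij}$, so we check only the first. Let
\[
N_0=\min(N_1,N_2,N_3),\qquad A=\max_{i<j}(Z_iZ_j)^{-1}.
\]
We have $|m|\lesssim1/N_0$, and $|m|\lesssim A|\Phi|$ by Lemma \ref{factor}. Hence
\begin{equation}\label{G}
G_4\lesssim\frac A{N_0},\qquad G_i\lesssim\frac A{N_0}\min\big\{1,(N_i^3N_0A)^{1/2}\big\}\quad(i\le3).
\end{equation}
To count frequencies we use three identities. For $\{i,j,c\}=\{1,2,3\}$,
\begin{equation}\label{count}
\begin{gathered}
n_j-\frac{k_j}kn=\sqrt3\,q_j,\\
n_j-\frac{k_j}{k_i}n_i=\sqrt3\Big(q_j-\frac{k_j}{k_i}q_i\Big)=-\sqrt3\Big(q_c+\frac{l_c}{k_i}q_i\Big).
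\end{gathered}
\end{equation}
We are free to permute the indices $1,2,3$.

\medskip
\noindent\textbf{Case 1.} $0<\min_{j\le3}L_j\lesssim\min_{j\le4}N_j$.

Assume $L_3\lesssim\min_{j\le4}N_j$. Since $l_3=k-k_3=k_1+k_2$, we have $N_3\approx N$ and $N_1\approx N_2$. Write $K$ for the common size of $N_1$ and $N_2$, so that $N_0\approx\min(K,N)$.

If $K\approx N$, then all $N_j\approx N$ and all $L_j\lesssim N$. We may then relabel so that $Z_3\le Z_1\le Z_2$. If instead $K\ll N$ or $K\gg N$, then $L_1\approx L_2\approx N_*$, and we arrange that $KN_*\lesssim Z_1\le Z_2$. In this situation $Z_3\lesssim NL_3+Z_1+Z_2\lesssim Z_2$. In both situations,
\begin{equation}\label{case1}
A\lesssim\frac1{Z_1Z_3},\qquad Z_3\gtrsim NL_3,\qquad\frac{L_3}{Z_1}\lesssim\frac{N_0}{KN_*}.
\end{equation}

Pair $1$ with $2$, and $3$ with $4$. For fixed $\zeta_4$ there are $O(L_3)$ values of $k_3$, and for fixed $\zeta_1$ there are $O(L_3)$ values of $k_2$. By \eqref{count} we may take
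\[
\nu_{34}\approx L_3Z_3,\qquad\nu_{12}\approx L_3(Z_3+L_3Z_1/K),\qquad\beta_{12}\approx K,\qquad\beta_{34}\approx N .
\]
For $i=3,4$, estimates \eqref{G} and \eqref{case1} give
\[
E_i\lesssim\frac K{N_0}\,\frac{L_3}{Z_1}\lesssim\frac1{N_*}.
\]
For $i=1,2$, we use
\[
A\nu_{12}\lesssim\frac{L_3}{Z_1}+\frac{L_3}{KN}.
\]
If $K\gtrsim N$, the right side is $O(1/K)$ and $N_0\approx N$. So $E_i\lesssim1/K\approx1/N_*$. If $K\ll N$, then $Z_1\gtrsim KN$, and the right side is $O(L_3/(KN))$. In this situation \eqref{G} gives $G_i\lesssim KA^{3/2}$. Therefore
\[
E_i\lesssim L_3A^{1/2}\lesssim\frac{L_3}{(KN\cdot NL_3)^{1/2}}\lesssim\frac1N\approx\frac1{N_*}.
\]

\medskip
\noindent\textbf{Case 2.} $\min_{j\le4}N_j\ll\min_{j\le3}L_j$.

Assume $N_1\le N_2\le N_3$, so that $N_0=N_1$ and $N_*\approx N_3$. If $N_1\ll\min L_j$, then $L_1\approx N$, $L_2\approx N_3$, and $L_3\approx N_2$. If $N\ll\min L_j$, then $L_j\approx N_j$ for all $j\le3$, and $N_2\approx N_3$. In both situations,
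\[
N_1N\lesssim|p_1|\lesssim|p_2|\approx|p_3|\approx N_2N_3 .
\]
Together with $\sum q_j=0$, this shows that the two largest $Z_j$ are comparable. Thus $A\approx(\min Z_j\cdot\max Z_j)^{-1}$, and so
\begin{equation}\label{case2}
AZ_1\lesssim\frac1{N_2N_3},\qquad AZ_j\lesssim\frac1{N_1N}\quad(j\le3),\qquad A\lesssim\frac1{N_1N_2N_3N}.
\end{equation}

For $i=1,4$, pair $1$ with $4$. Fixing $\zeta_4$, we may take $\nu_{14}\approx N_1Z_1$. Also $\beta_{23}=N_2$. Hence $E_i\lesssim AZ_1N_2\lesssim1/N_3$.

For $i=2,3$, take the partner $1$. Fixing $\zeta_i$ and using \eqref{count}, we may take $\nu_{1i}\approx N_1(Z_1+N_1Z_i/N_i)$. By \eqref{case2},
\[
\frac A{N_1}\nu_{1i}\lesssim\frac1{N_2N_3}+\frac1{NN_i}.
\]
For $i=3$ we have $\beta_{24}=\min(N_2,N)$, and so $E_3\lesssim1/N_3$. For $i=2$ we have $\beta_{34}\approx N$. Then \eqref{G} and \eqref{case2} give
\[
E_2\lesssim\frac1{N_2}\min\Big\{1,\frac{N_2}{(NN_3)^{1/2}}\Big\}.
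\]
This is $O(1/N_3)$, because either $N_2\approx N_3$ or $N\approx N_3$.

\medskip
\noindent\textbf{Case 3.} $\min_{j\le3}L_j=0$.

Assume $l_3=0$, so that $N_3=N$ and $N_1=N_2=K$. Pair $1$ with $2$, and $3$ with $4$. Here $|n_1+n_2|=|n_3+n_4|\approx Z_3$, so we may take $\nu_{12}\approx\nu_{34}\approx Z_3$. For every $i$ we obtain
\[
E_i\lesssim G_4\,(Z_3+N_*).
\]

We have $Z_1Z_2\gtrsim N_*^2$. Indeed, if $l_1l_2\ne0$, then $|p_1|$ and $|p_2|$ equal $|\kappa||k\mp\kappa|\gtrsim N_*$. Otherwise $|\kappa|=|k|$, and one of $|p_1|,|p_2|$ equals $2k^2$.

Next, $|m|\lesssim1/K$, and \eqref{deg1} gives $|m|\lesssim KN|\Phi|/(Z_1Z_2Z_3)$. Also, \eqref{deg2} gives $m^2\lesssim N^{-2}+|m\Phi|/(Z_1Z_2)$. We thus have the two bounds
\[
G_4\lesssim\frac N{Z_1Z_2Z_3}\qquad\text{and}\qquad G_4\lesssim\frac1{N^2}.
\]
If $Z_3\ge N_*$, the first bound gives $E_i\lesssim N/N_*^2\le1/N_*$. If $Z_3<N_*$ and $K\lesssim N$, the second gives $E_i\lesssim1/N_*$. Finally, if $Z_3<N_*$ and $K\gg N$, then $Z_1Z_2\gtrsim K^4$, and the first gives $E_i\lesssim N/K^3\lesssim1/N_*$.

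This proves \eqref{claim}, and with it the proposition. \qed

\end{document}
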